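\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Si}{{\cal S}}
\newcommand{\Ci}{{\cal C}}
\newcommand{\Fi}{{\cal F}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\ti}{\tilde}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\proofof}[1]{\par\medskip\noindent{\bf Proof of #1}\ }

\begin{document}

\title{Tightness of heat equation interfaces\\ with a general noise coefficient}
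\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Consider the one-dimensional heat equation with multiplicative space-time
white noise $\sig(u)\dot W$, where $\sig$ vanishes at $0$ and $1$ and is
positive in between. For $\sig(u)=\sqrt{u(1-u)}$, Tribe showed in 1995 that an
interface between the states $0$ and $1$ moves like a Brownian motion, and
Mueller and Tribe showed in 1997 that its width stays bounded. Both proofs use
a duality that is special to this coefficient. We prove the Brownian limit and
time-averaged tightness for every continuous $\sig$. For every Lipschitz
$\sig$, we prove that the interface converges in law to a unique stationary
shape. This shape undergoes a phase transition: for $\sig(u)=(u(1-u))^\ga$ with
$\ga\geq1$, its thickness $\int u(1-u)$ is finite if and only if $\ga<3/2$.
\end{abstract}

\section{Introduction and main results}

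Let $u=(u_t(x))_{t\geq0,\,x\in\R}$ be a $[0,1]$-valued solution of
\be\label{SHE}
\partial_tu=\tfrac12\partial_x^2u+\sig(u)\dot W,
\ee
where $\dot W$ is space-time white noise. Throughout, $\sig$ is a continuous
function on $[0,1]$ with
\be\label{sig}
\sig(0)=\sig(1)=0,\qquad\sig(y)>0\quad(0<y<1).
\ee
One may think of $u_t(x)$ as the local frequency of one of two types in a
population. Write $p_t$ for the centered Gaussian density with variance $t$,
$P_tf:=p_t*f$, and $\Phi$ for the standard normal distribution function. By a
solution we mean a predictable field, defined together with $W$ on some space
with a filtration $(\Fi_t)$, that is continuous on $(0,\infty)\times\R$ and
satisfies
\be\label{mild}
u_t(x)=P_{t-r}u_r(x)+\int_r^t\!\!\int p_{t-s}(x-y)\sig(u_s(y))\,W(\di s,\di y)
\qquad(0\leq r<t).
\ee
If $\sig$ is Lipschitz, then solutions exist, are pathwise unique, and are
Markov. For these facts, and for existence when $\sig$ is only continuous, see
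\cite{Shi94}. We reserve the letter $u$ for a solution started in the Heaviside
state $H:=1_{[0,\infty)}$.

For Lipschitz $\sig$ the set $\{0<u_t<1\}$ is the whole line \cite{Shi94}, so we
measure an interface by its {\em widths} and its {\em thickness},
\be
w_\eps(f):={\rm diam}\{x:\eps\leq f(x)\leq1-\eps\}\quad(0<\eps<\tfrac12),
\qquad\Theta(f):=\int f(1-f)\,\di x.
\ee
Let $\Si$ be the space of continuous $f:\R\to[0,1]$ with $f(-\infty)=0$ and
$f(\infty)=1$, equipped with the supremum norm. Put $\theta_xf:=f(\cdot+x)$ and
$\chi(y):=0\vee(2y-\frac12)\wedge1$, and define the center and the centered
version of $f\in\Si$ by
\be
c(f):=\int\big(H-\chi(f)\big)\,\di x,\qquad\ti f:=\theta_{c(f)}f.
\ee
Both maps are continuous on $\Si$, the second is invariant under translations,
and $c(f)$ lies within distance $w_{1/4}(f)$ of any point where $f=\frac12$. We
call a law $\pi$ on $\{f\in\Si:c(f)=0\}$ a {\em stationary interface} if the
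solution $v$ with initial law $\pi$ satisfies, for each $t>0$, that $v_t\in\Si$
a.s.\ and $\ti v_t$ has law $\pi$.

Without noise, the widths of $u_t$ grow like $\sqrt t$. For the Wright--Fisher
coefficient $\sig(y)=\sqrt{y(1-y)}$, Tribe \cite{Tri95} proved that the rescaled
position of the interface converges to Brownian motion. Mueller and Tribe
\cite{MT97} proved that the diameter of $\{0<u_t<1\}$ is stochastically bounded
and that the interface has a stationary law. Both papers rest on the moment
duality with coalescing Brownian motions. Later work has added reaction terms
while keeping the Wright--Fisher noise \cite{MMR21,BMS24,EFHP26}, or has treated
symbiotic branching, which also has duals \cite{BHO16}. Other multiplicative
noises have been studied as small perturbations of a stable deterministic wave,
on long but finite time intervals \cite{HH20}. For a general $\sig$ there is
neither a moment dual nor a deterministic wave, and the question is whether the
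noise alone still holds the interface together. We know of no earlier answer,
even for $\sig(y)=y(1-y)$. Our first result needs no assumption beyond
(\ref{sig}), and in particular no uniqueness.

\begin{theorem}{\bf(Averaged tightness and Brownian motion)}\label{T:gen}\\
Let $u$ be any solution of (\ref{SHE}) with $u_0=H$.
\begin{itemize}
\item[{\rm(a)}] For each $\eps\in(0,\frac12)$,
$\displaystyle\lim_{L\to\infty}\limsup_{S\to\infty}\frac1S\int_0^S
\P[w_\eps(u_s)>L]\,\di s=0$.
\item[{\rm(b)}] Let $M_t:=\int(H-u_t)\,\di x$. Then
$\E\|u_t-H(\cdot-M_t)\|_1^2=o(t)$ as $t\to\infty$, and
$(\la^{-1}M_{\la^2t})_{t\geq0}$ converges in law in $C[0,\infty)$, as
$\la\to\infty$, to standard Brownian motion.
\end{itemize}
\end{theorem}
Thus the diffusion constant does not depend on $\sig$. For Lipschitz
coefficients we can remove the time average and identify the limit.

\begin{theorem}{\bf(Convergence to the stationary interface)}\label{T:conv}\\
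Assume that $\sig$ is Lipschitz. Then there is a unique stationary interface
$\pi$. If $v$ is a solution with a deterministic initial state such that
$v_0-H\in L^1$, then $v_t\in\Si$ a.s.\ for $t\geq1$, and the law of $\ti v_t$
converges weakly on $\Si$ to $\pi$ as $t\to\infty$. In particular, each width
$w_\eps(v_t)$ is tight as $t\to\infty$.
\end{theorem}
The thickness, unlike the widths, is sensitive to the choice of $\sig$.

\begin{theorem}{\bf(Phase transition for the thickness)}\label{T:thick}\\
Assume that $\sig$ is Lipschitz, and let $\kappa>0$.
\begin{itemize}
\item[{\rm(a)}] If $\sig(y)\geq\kappa(y(1-y))^\ga$ for some $\ga<\frac32$, then
$\sup_t\E\Theta(u_t)<\infty$ and $\int\Theta\,\di\pi<\infty$.
\item[{\rm(b)}] If $\sig(y)\leq\kappa y^{3/2}$, then $\Theta=\infty$ $\pi$-a.s.,
and $\Theta(u_t)\to\infty$ in probability.
\item[{\rm(c)}] If $\kappa^{-1}(y(1-y))^\ga\leq\sig(y)\leq\kappa(y(1-y))^\ga$
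for some $\ga>\frac32$, then for some $C<\infty$,
\[
C^{-1}t^\beta\leq\E\Theta(u_t)\leq Ct^\beta\log t\quad(t\geq2),
\qquad\mbox{where }\beta:=\frac{2\ga-3}{4\ga-4}.
\]
\end{itemize}
\end{theorem}
For $\sig(y)\approx y^\ga$, a patch of height $\eps$ first feels the noise at
length $\eps^{2-2\ga}$, where its mass is $\eps^{3-2\ga}$. This scaling also
underlies the blow-up threshold $3/2$ in \cite{Mue00}. We do not know whether
the logarithm in (c) is needed, and we do not prove Theorem~\ref{T:conv} for
non-Lipschitz $\sig$. In the Wright--Fisher case, the result of \cite{MT97}
remains stronger than Theorem~\ref{T:gen}~(a).

\section{Proof of Theorems~\ref{T:gen}, \ref{T:conv} and \ref{T:thick}}

Our basic quantity is the amount of inversions
\be
I(f):=\iint_{x<y}f(x)\big(1-f(y)\big)\,\di x\,\di y.
\ee
Cox and Durrett \cite{CD95} used its discrete version for the voter model. Sturm
and Swart \cite{SS08} observed that one can dispense with duality by computing
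its drift, which is a constant minus a weighted count of boundaries. Since
$I\geq0$, that count is bounded on average. We use the same device, with
$\int\sig(u_t)^2$ in place of the count. A bound of this kind does not by itself
prevent the interface from breaking into distant pieces. In \cite{SS08} this is
excluded by a recurrence argument for a countable Markov chain. We use instead
that the bound is saturated: the neighborhood of one crossing of the level
$\frac12$ already accounts for all of it, so nothing is left for a second piece.

Below, $C$ denotes constants that depend only on $\sig$, $\ga$ and $\kappa$. Set
\be
a(t):=\E\Theta(u_t),\qquad b(t):=\E\!\int\!\sig(u_t)^2\,\di x,\qquad
J_t(z):=\E\!\int\! u_t(x)\big(1-u_t(x+z)\big)\,\di x.
\ee
Since $\E u_t(x)=\Phi(x/\sqrt t)$, we have $\E\|u_t-H\|_1\leq C\sqrt t$. Let
$\alpha_K:=\int_{|x|>K}\Phi(1-\Phi)\,\di x$. By (\ref{sig}), for each $\eta>0$
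there is a $C_\eta$ such that
\be\label{Ceta}
y(1-y)\leq\eta+C_\eta\sig(y)^2\qquad(0\leq y\leq1).
\ee

\begin{lemma}{\bf(Expected amount of inversions)}\label{L:inv}
For $t>0$ and $z\geq0$,
\be\label{inv}
J_t(z)=\int_0^tp_{2(t-s)}(z)\big(1-b(s)\big)\,\di s,\qquad
\E I(u_t)=\frac12\int_0^t\big(1-b(s)\big)\,\di s.
\ee
In particular, $\int_0^tb(s)\,\di s\leq t$. Moreover, $\E I(u_t)=o(t)$ as
$t\to\infty$.
\end{lemma}
Let $[f]_j$ be the H\"older seminorm of exponent $1/12$ of $f$ on $[j,j+1]$, and
let $[f]_*:=\sup_{j\in\Z}[f]_j$. If $[f]_j\leq\Lambda$ and $f$ takes a value in
$[\eps,1-\eps]$ on $[j,j+1]$, then by (\ref{sig}),
\be\label{spot}
\int_j^{j+1}\sig(f)^2\,\di x\geq\mu(\eps,\Lambda)
\ee
for some $\mu(\eps,\Lambda)>0$. Put
$\bar b(t):=\int_{(t-1)^+}^t(t-s)^{-3/4}b(s)\,\di s$. Let $N_t$ be the number of
intervals $[j,j+1]$ on which $u_t$ takes the value $\frac12$.

\begin{lemma}{\bf(Regularity)}\label{L:reg}
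Let $g$ be predictable with $|g|\leq\Gamma$, let $0<r\leq t$, and let
$Z(x):=\int_{t-r}^t\int p_{t-s}(x-y)g_s(y)W(\di s,\di y)$. Then
\be\label{reg}
\E\sum_j[Z]_j^4\leq C\Gamma^2\int_{t-r}^t(t-s)^{-3/4}\,\E\|g_s\|_2^2\,\di s.
\ee
Moreover, $\E[u_t]_*^4\leq C(1+\bar b(t))$ for $t\geq1$, and
$\E N_t\leq C(1+b(t)+\bar b(t))$ for $t>0$.
\end{lemma}
The next statement is the saturation property. Let
$O_R(f):=\inf_x\int_{|y-x|>R}\sig(f(y))^2\,\di y$ be the noise outside the best
window of radius $R$.

\begin{proposition}{\bf(Concentration of the noise)}\label{P:conc}
For all $K,\eta,T>0$ and $t\geq0$,
\be\label{conc}
\frac1T\int_t^{t+T}\!\E O_{K\sqrt T}(u_s)\,\di s\leq
4\sqrt\pi\Big(\alpha_K+2K\eta+\frac{C_\eta b(t+T)+B_t}{\sqrt T}\Big),
\ee
where $B_t:=\int_0^Tp_{2r}(0)\big(b(t+T-r)-1\big)\,\di r$.
\end{proposition}
These three results are enough for the first theorem.

\proofof{Theorem~\ref{T:gen}}
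(a) If $[f]_*\leq\Lambda$ and $O_R(f)<\mu(\eps,\Lambda)$, then
$w_\eps(f)\leq2R+2$ by (\ref{spot}). Hence, for $s\geq1$,
\be\label{width}
\P[w_\eps(u_s)>2R+2]\leq C\Lambda^{-4}\big(1+\bar b(s)\big)
+\mu(\eps,\Lambda)^{-1}\E O_R(u_s).
\ee
By Lemma~\ref{L:inv}, we have $\int_0^S\bar b\leq4S$,
$\int_0^Sb(t+T)\,\di t\leq S+T$ and $\int_0^SB_t\,\di t\leq T\sqrt{T/\pi}$.
Integrating (\ref{conc}) over $t\in[0,S]$ therefore gives
\[
\limsup_{S\to\infty}\frac1S\int_T^S\E O_{K\sqrt T}(u_s)\,\di s
\leq4\sqrt\pi\big(\alpha_K+2K\eta+C_\eta T^{-1/2}\big).
\]
Take $R=K\sqrt T$ and choose $\Lambda$, $K$, $\eta$, $T$ in this order. This
makes the time average of (\ref{width}) as small as we like.

(b) Integrating (\ref{mild}) over $x$ shows that
$M_t=-\int_0^t\int\sig(u_s)\,\di W$. So $M$ is a continuous martingale with
$\E M_t^2\leq t$. Write $H_m:=H(\cdot-m)$. By the definition of $M_t$, the
integrals $\int_{-\infty}^{M_t}u_t$ and $\int_{M_t}^\infty(1-u_t)$ are equal, and
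their product is at most $I(u_t)$. Hence
\be\label{L1}
\E\|u_t-H_{M_t}\|_1^2\leq4\E I(u_t)=o(t).
\ee
Fix $0\leq t_1<t_2$ and $f\in C^1_{\rm c}(\R)$. Put $m_i:=M_{\la^2t_i}$ and
$F(g):=-\la^{-1}\int f'((x-m_1)/\la)g(x)\,\di x$. Then
$F(H_{m_2})=f((m_2-m_1)/\la)$, and $F$ is Lipschitz in $L^1$ with constant
$\|f'\|_\infty/\la$. We apply (\ref{L1}) at both times. Up to errors whose
expected size tends to zero,
\[
\E\big[F(H_{m_2})\,\big|\,\Fi_{\la^2t_1}\big]
\approx F\big(P_{\la^2(t_2-t_1)}u_{\la^2t_1}\big)
\approx F\big(P_{\la^2(t_2-t_1)}H_{m_1}\big)=\int fp_{t_2-t_1}\,\di x.
\]
So the finite-dimensional laws of $M^\la_t:=\la^{-1}M_{\la^2t}$ converge to
those of Brownian motion. By Doob's inequality and boundedness in $L^2$,
\[
\limsup_{\la\to\infty}\P\Big[\sup_{t\leq s\leq t+h}|M^\la_s-M^\la_t|>2\eta\Big]
\leq\eta^{-1}\int(|x|-\eta)^+p_h(x)\,\di x.
\]
The right-hand side is $o(h)$ as $h\to0$, which proves tightness.\qed

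To remove the time average, we need to know that the drift of $\E I(u_t)$ is
never negative. We also need a coupling.

\begin{proposition}{\bf(Monotonicity)}\label{P:mon}
Assume that $\sig$ is Lipschitz. Then solutions with the same noise and ordered
initial states stay ordered. Moreover, $t\mapsto J_t(z)$ is nondecreasing for
each $z\geq0$. In particular, $a$ is nondecreasing and $b(t)\leq1$ for all $t$.
\end{proposition}

\begin{lemma}{\bf(Coupling)}\label{L:coup}
Assume that $\sig$ is Lipschitz. Let $v$ be a solution with the same noise as
$u$ and with $v_0\geq H$ or $v_0\leq H$. Put $\De_t:=|v_t-u_t|$.
\begin{itemize}
\item[{\rm(a)}] If $\De_0$ is deterministic and integrable, then $\De_t$
vanishes at $\pm\infty$ a.s.\ for each $t\geq1$, and $\|\De_t\|_\infty\to0$ in
probability as $t\to\infty$.
\item[{\rm(b)}] Suppose that $\De_0$, which may be random, vanishes at
$\pm\infty$ a.s. Let $t$ be an independent uniform time in $[1,S]$. Then for
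each $K$, the distance in $L^2[-K,K]$ from $\theta_{c(u_t)}\De_t$ to the
constant functions tends to zero in probability as $S\to\infty$.
\end{itemize}
\end{lemma}

\proofof{Theorem~\ref{T:conv}}
Since $b\leq1$, Lemma~\ref{L:reg} gives $\sup_{t\geq1}\E[u_t]_*^4<\infty$. As
$u_t-H$ is integrable, it follows that $u_t\in\Si$ a.s.\ for $t\geq1$. If
$v_0-H\in L^1$, then $v$ lies between the solutions started in $v_0\wedge H$ and
$v_0\vee H$. So Lemma~\ref{L:coup}~(a) shows that $v_t\in\Si$ for $t\geq1$ and
that $\|v_t-u_t\|_\infty\to0$ in probability. It therefore suffices to prove
convergence for $u$. Applying the same fact conditionally on $\Fi_s$, with
$v_0=u_s$, we find for each $s>0$ a copy $u'$ of $u$ such that
\be\label{shift}
\|u_{s+t}-u'_t\|_\infty\to0\quad\mbox{in probability as }t\to\infty.
\ee

{\em Tightness.} Now $B_t\leq0$ and $\bar b\leq4$. By (\ref{conc}) and
(\ref{width}), for all $\eps,\delta>0$ there are $T$ and $L$ such that
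\[
\frac1T\int_0^T\P[w_\eps(u_{t+s})>L]\,\di s\leq\delta\qquad(t\geq1).
\]
If $\|f-g\|_\infty\leq\eps$, then $w_{2\eps}(g)\leq w_\eps(f)$. So (\ref{shift})
and dominated convergence in $s$ give
$\limsup_t\P[w_{2\eps}(u_t)>L]\leq\delta$. A set of centered $f\in\Si$ on which
$[f]_*$ and each $w_{1/k}(f)$, $k\geq4$, are bounded is relatively compact in
$\Si$, by the Arzel\`a--Ascoli theorem. Translations change $[f]_*$ by at most a
factor two. Hence the laws of $\ti u_t$ are tight as $t\to\infty$.

{\em Limit points are stationary.} Suppose that $\ti u_{t_n}\Rightarrow\pi$ with
$t_n\to\infty$, and fix $s>0$. By (\ref{shift}), also
$\ti u_{t_n+s}\Rightarrow\pi$. The process $v^n_r:=\theta_{c(u_{t_n})}u_{t_n+r}$
is a solution started in $\ti u_{t_n}$. Let $v$ be a solution with initial law
$\pi$. By Gronwall's lemma, $\sup_x\E|v_s(x)-v'_s(x)|^2\leq
C_s\|v_0-v_0'\|_\infty^2$ for two solutions with the same noise and
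deterministic initial states. Thus the finite-dimensional laws of $v^n_s$
converge to those of $v_s$.

Since $\E v^n_s=\E P_sv^n_0$ and the $v^n_0$ are tight in $\Si$, we have
$v^n_s(-x)<\frac12<v^n_s(x)$ with probability close to one for large $x$,
uniformly in $n$. On this event $|c(v^n_s)|\leq x+w_{1/4}(v^n_s)$. So the centers
$c(v^n_s)$ are tight. Since $\ti v^n_s=\ti u_{t_n+s}$, the $v^n_s$ are tight in
$\Si$. It follows that $v_s\in\Si$ a.s.\ and that $\ti v_s$ has law $\pi$.

{\em Uniqueness.} Let $\pi$ be any stationary interface, and let $v$ have initial
law $\pi$ and the same noise as $u$. Let $u^+$ and $u^-$ be started in
$v_0\vee H$ and $v_0\wedge H$. Take $t$ uniform in $[1,S]$ and let $S\to\infty$.
By Lemma~\ref{L:coup}~(b), $\theta_{c(u_t)}(u^+_t-u_t)$ is close in $L^2[-K,K]$ to
a random constant. On $[K-1,K]$ it lies between $0$ and $1-\ti u_t$. By
tightness, the constant is therefore small with high probability when $K$ is
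large. Hence $\theta_{c(u_t)}(u_t^+-u_t)\to0$ in $L^2_{\rm loc}$, in probability.
The same holds for $u^-$, by looking at $[-K,-K+1]$. Since $u^-\leq v\leq u^+$,
\be\label{close}
\theta_\xi\ti v_t-\ti u_t\to0\quad\mbox{in $L^2_{\rm loc}$, in probability,
where }\xi:=c(u_t)-c(v_t).
\ee
For large $K$, (\ref{close}) shows that with high probability $\theta_\xi\ti v_t$
takes the value $\frac12$ in $[-K,K]$, and then $|\xi|\leq K+w_{1/4}(v_t)$. So
$(\ti u_t,\ti v_t,\xi)$ is tight. By (\ref{close}), any limit $(f,g,x)$ satisfies
$f=\theta_xg$. As $f$ and $g$ are centered, $x=0$ and $f=g$. Thus the
time-averaged laws of $\ti u_t$ converge to $\pi$, which determines $\pi$. All
limit points of the laws of $\ti u_t$ therefore coincide.\qed

For the last theorem we need one estimate for strong noise and one for weak
noise.

\begin{proposition}{\bf(Upper bound on the thickness)}\label{P:up}
Assume that $\sig(y)\geq\kappa(y(1-y))^\ga$ with $\ga>1$. Then for all $t\geq1$
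and $n\geq2$,
\be\label{up}
\frac1t\int_0^ta(s)\,\di s\leq C\sum_{k=1}^nk2^{k(2\ga-3)}+Cn2^{-n}\sqrt t.
\ee
\end{proposition}

\begin{lemma}{\bf(Free spreading of low patches)}\label{L:free}
Assume that $\sig$ is Lipschitz and $\sig(y)\leq\kappa y^\ga$ with
$\ga\geq\frac32$. For each $\eta>0$ there is a $\delta\in(0,\frac12)$ with the
following property. Let $L\geq1$ and $\eps:=\delta L^{-1/(2\ga-2)}$, let $z$ be
the solution started in $\eps1_{[L,2L]}$, and put
$\zeta_s(x):=\eps^{-1}z_{L^2s}(Lx)$. Then there is an $s\in[\frac12,1]$ such that
\be
\P\big[\|\zeta_s-P_s1_{[1,2]}\|_{6\ga}>\eta\big]\leq\eta.
\ee
\end{lemma}

\proofof{Theorem~\ref{T:thick}}
Since $a$ is nondecreasing, $a(t)\leq t^{-1}\int_0^{2t}a$. In part (a) we may
assume that $\ga>1$, and letting $n\to\infty$ in (\ref{up}) shows that $a$ is
bounded. As $\Theta$ is lower semicontinuous on $\Si$, also
$\int\Theta\,\di\pi<\infty$. The upper bound in (c) follows from (\ref{up}) by
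choosing $2^n$ of order $t^{1/(4\ga-4)}$.

For $A\geq1$, let $m_A>0$ be the minimum of $P_s1_{[1,2]}(x)$ over
$s\in[\frac12,1]$ and $|x|\leq A+3$. For the lower bound in (c), apply
Lemma~\ref{L:free} with $\eta+(2\eta/m_1)^{6\ga}\leq\frac13$, and put $t:=L^2s$.
The set of $x\in[-2L,-L]$ where $z_t(x)<\eps m_1/2$ has expected length at most
$L/3$. So has the set where $u_t(x)>\frac12$, because
$\P[u_t(x)>\frac12]\leq2\Phi(-1)<\frac13$. Since $u\geq z$, we get
$a(L^2)\geq a(t)\geq\eps Lm_1/12$. Finally, $\eps L=\delta L^{2\beta}$.

For (b), fix $\eta>0$ and choose $A\geq1$ with $\Phi(-A)<\eta/4$. Apply
Lemma~\ref{L:free} with $\ga=\frac32$ and with $\eta\wedge(m_A/2)$ in place of
$\eta$. Then $\eps L=\delta$. Put $t:=L^2s$, and let $v$ have initial law $\pi$ and
the same noise as $z$. For large $L$, each of the following events has
probability at least $1-\eta$:
\[
v_0\geq z_0,\qquad v_t(-AL)<\tfrac12<v_t(AL),\qquad w_{1/4}(v_t)\leq L,\qquad
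\|\zeta_s-P_s1_{[1,2]}\|_9\leq m_A/2.
\]
For the second event, use Markov's inequality and note that the upper limits of
$\E P_tv_0(-AL)$ and $1-\E P_tv_0(AL)$ are at most $\Phi(-A)$. On the intersection
of the four events, $v_t\geq z_t$ and $|c(v_t)|\leq(A+1)L$, and hence
$\int_{-2L}^{-L}\ti v_t\geq\delta m_A/2$. By stationarity,
\[
\pi\Big(\Big\{f:\int_{-2L}^{-L}f\,\di x\geq\delta m_A/2\Big\}\Big)\geq1-4\eta
\qquad\mbox{for all large }L.
\]
With probability at least $1-4\eta$, this event occurs for infinitely many
$L=2^k$, and then $\Theta(f)=\infty$. Since $\eta$ is arbitrary, $\Theta=\infty$
$\pi$-a.s. Lower semicontinuity and Theorem~\ref{T:conv} now give
$\Theta(u_t)\to\infty$ in probability.\qed

\section{Proof of the lemmas and propositions}

\proofof{Lemma~\ref{L:inv}}
By (\ref{mild}) and It\^o's isometry,
\[
J_t(z)=\int\Phi\Big(\frac x{\sqrt t}\Big)\Big(1-\Phi\Big(\frac{x+z}{\sqrt t}\Big)\Big)\di x
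-\int_0^tp_{2(t-s)}(z)b(s)\,\di s.
\]
The first term equals $\int(y-z)^+p_{2t}(y)\,\di y=\int_0^tp_{2s}(z)\,\di s$. This
gives the first formula in (\ref{inv}). Since $J_t(0)\geq0$, it also gives
\be\label{abel}
\int_0^t(t-s)^{-1/2}b(s)\,\di s\leq2\sqrt t,
\ee
so that $b$ is locally integrable. Integration over $z>0$ yields the second
formula.

Next, $a(t)=J_t(0)$ and $\int_r^t(t-s)^{-1/2}p_{2(s-r)}(0)\,\di s=\sqrt\pi/2$.
Therefore
\[
\sqrt\pi\,\E I(u_t)=\int_0^t(t-s)^{-1/2}a(s)\,\di s.
\]
We use Jensen's inequality for $|x|>K\sqrt s$ and (\ref{Ceta}) for the other $x$,
and get $a(s)\leq(\alpha_K+2K\eta)\sqrt s+C_\eta b(s)$. Together with
(\ref{abel}), this gives
$\E I(u_t)\leq C(\alpha_K+2K\eta)t+CC_\eta\sqrt t$. Now let $t\to\infty$, then
$\eta\to0$, then $K\to\infty$.\qed

\proofof{Lemma~\ref{L:reg}}
For $h>0$, the quantity $\|\theta_hp_s-p_s\|_2^2=2(p_{2s}(0)-p_{2s}(h))$ is at most
$Ch^{1/2}s^{-3/4}$, and its integral over $s>0$ equals $h$. Hence
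\[
V(x):=\int_{t-r}^t\!\int\big(p_{t-s}(x+h-y)-p_{t-s}(x-y)\big)^2g_s(y)^2\,\di y\,\di s
\leq\Gamma^2h.
\]
The Burkholder--Davis--Gundy inequality gives
$\E|Z(x+h)-Z(x)|^4\leq C\Gamma^2h\,\E V(x)$. So
\[
\int\E|Z(x+h)-Z(x)|^4\,\di x\leq
C\Gamma^2h^{3/2}\int_{t-r}^t(t-s)^{-3/4}\E\|g_s\|_2^2\,\di s.
\]
By the Sobolev embedding of $W^{1/3,4}$ in $C^{1/12}$ on the unit interval,
\[
[Z]_j^4\leq C\iint_{[j,j+1]^2}|Z(x)-Z(y)|^4|x-y|^{-7/3}\,\di x\,\di y.
\]
Since $\int_0^1h^{3/2-7/3}\,\di h<\infty$, summing over $j$ proves (\ref{reg}).

Now take $g=\sig(u)$ and $r=t\wedge1$, so that $u_t=P_ru_{t-r}+Z$. The first term
is $1$-Lipschitz on $\R$ if $t\geq1$, and outside $(-1,1)$ if $t<1$. This gives
the bound on $[u_t]_*$. By (\ref{spot}), it also gives
$N_t\leq2+\sum_j[Z]_j^4+\mu(\frac14,2)^{-1}\int\sig(u_t)^2\,\di x$.\qed

\proofof{Proposition~\ref{P:conc}}
Put $v:=P_Tu_t$. Then $v'(x)=T^{-1/2}\int yu_t(x+\sqrt Ty)p_1(y)\,\di y$. Among
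functions $f:\R\to[0,1]$ with a given value of $\int fp_1$, the quantity
$|\int yf(y)p_1(y)\,\di y|$ is largest for the indicator of a half-line. Hence
$|v'|\leq T^{-1/2}p_1(\Phi^{-1}(v))$, which says that $\Phi^{-1}\circ v$ is
$T^{-1/2}$-Lipschitz. (This estimate is known from \cite{BL96}.)

Since $u_t-H\in L^1$ a.s., there is a smallest $X$ with $v(X)=\frac12$, and $X$ is
$\Fi_t$-measurable. Let $A:=[X-K\sqrt T,X+K\sqrt T]$. The function $\Phi(1-\Phi)$
is even, decreases on $[0,\infty)$, and has integral $\pi^{-1/2}$. So
\be\label{c1}
\int_Av(1-v)\,\di x\geq\sqrt T\big(\pi^{-1/2}-\alpha_K\big).
\ee
On the other hand, by (\ref{Ceta}),
\be\label{c2}
\E\int_Au_{t+T}(1-u_{t+T})\,\di x\leq2K\eta\sqrt T+C_\eta b(t+T).
\ee
By It\^o's isometry, conditionally on $\Fi_t$, the expectation of the left-hand
side of (\ref{c1}) minus the left-hand side of (\ref{c2}) equals
\be\label{c3}
\E\int_0^T\!\!\int\Big(\int_Ap_r(x-y)^2\,\di x\Big)\sig(u_{t+T-r}(y))^2\,\di y\,\di r.
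\ee
Since $p_r^2=p_{2r}(0)p_{r/2}$, the inner integral is at most
$p_{2r}(0)(1-\frac121_{\{y\notin A\}})$. Also $p_{2r}(0)\geq(4\pi T)^{-1/2}$ for
$r\leq T$, and $\int_0^Tp_{2r}(0)\,\di r=\sqrt{T/\pi}$. So (\ref{c3}) is at most
\[
\sqrt{T/\pi}+B_t-\frac1{4\sqrt{\pi T}}\int_t^{t+T}\E O_{K\sqrt T}(u_s)\,\di s.
\]
When we compare this with (\ref{c1}) and (\ref{c2}), the terms $\sqrt{T/\pi}$
cancel and (\ref{conc}) remains.\qed

\proofof{Proposition~\ref{P:mon}}
We combine a rearrangement inequality in the spirit of \cite{Lor53} with the
preservation of a cone of functions. For interacting diffusions, the latter is
due to Cox, Fleischmann and Greven \cite{CFG96}; see \cite{JKM17,CK20} for the
stochastic heat equation. We prove the version that we need.

{\em Discretization.} Let $h=2^{-k}$, $\rho:=h^2/2$, $C_i:=[ih,(i+1)h)$ and
$(Qy)_i:=\frac14y_{i-1}+\frac12y_i+\frac14y_{i+1}$. Given a solution $v$ with a
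deterministic initial state, let $Y_i(0)$ be the average of $v_0$ over $C_i$.
Between multiples of $\rho$, let
\[
\di Y_i=h^{-1}\sig(Y_i)\,W(\di t,C_i),
\]
and at each positive multiple of $\rho$ replace $Y$ by $QY$. Both operations
preserve $[0,1]^\Z$ and its order. Put $U_t(x):=Y_i(t)$ for $x\in C_i$. Then $U$
satisfies (\ref{mild}) with $r=0$ and initial state $v_0$, except that
$p_{t-s}(x-y)$ is replaced by
\[
q_{t,s}(x,y):=h^{-1}Q^{\lfloor t/\rho\rfloor-\lfloor s/\rho\rfloor}(i,j)
\qquad(x\in C_i,\ y\in C_j).
\]
By the local central limit theorem, $\|q_{t,s}(x,\cdot)\|_2^2\leq C(t-s)^{-1/2}$.
Moreover, for $s<t$, $q_{t,s}(x,\cdot)-p_{t-s}(x-\cdot)\to0$ in $L^1$ and $L^2$ as
$k\to\infty$, uniformly in $x$. By It\^o's isometry and Fatou's lemma, the bounded
function $e(t):=\limsup_k\sup_x\E|U_t(x)-v_t(x)|^2$ satisfies
$e(t)\leq C\int_0^t(t-s)^{-1/2}e(s)\,\di s$. Hence $e=0$. In particular, solutions
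stay ordered.

{\em The cone.} Let $\Ci$ be the set of continuous functions $G$ on $[0,1]^\Z$
that depend on finitely many coordinates, vanish at the constant configurations
$0$ and $1$, and satisfy
\be\label{dcx}
G(y+y'+y'')-G(y+y')-G(y+y'')+G(y)\geq0\qquad(y',y''\geq0)
\ee
whenever all arguments lie in $[0,1]^\Z$. By telescoping, (\ref{dcx}) says that
$G$ is convex in each coordinate and that its increments in one coordinate are
nondecreasing in each other coordinate. Clearly $G\circ Q\in\Ci$ if $G\in\Ci$.

Running the diffusion in one coordinate also preserves $\Ci$, because its
semigroup preserves both monotonicity and convexity. For convexity we recall the
argument of Hobson \cite{Hob98}. Let $f$ be convex, let $X^1,X^2,X^3$ be
independent copies of the diffusion started in $x_1<x_2<x_3$, and put
\[
D:=(X^3_\rho-X^2_\rho)f(X^1_\rho)-(X^3_\rho-X^1_\rho)f(X^2_\rho)
+(X^2_\rho-X^1_\rho)f(X^3_\rho).
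\]
If no two copies meet by time $\rho$, then $D\geq0$. The remaining event
contributes zero to $\E D$, since exchanging two copies after the first meeting
preserves the law and changes the sign of $D$. So $\E D\geq0$. By independence
and the martingale property, this is the convexity of $x\mapsto\E^xf(X_\rho)$. We
conclude that the transition operator $\Pi$ of the chain $(Y(n\rho))_{n\geq0}$ maps
$\Ci$ into itself.

{\em Rearrangement.} Let $G\in\Ci$, and let $y\in[0,1]^\Z$ be $0$ far to the left
and $1$ far to the right. We claim that
\be\label{rearr}
\sum_{i\in\Z}G(\theta_iy)\leq\sum_{i\in\Z}G(\theta_iH).
\ee
We may assume that $G$ depends on the coordinates $1,\ldots,n$. Put
$g_j:=G(1_{[j,\infty)})-G(1_{[j+1,\infty)})$, so that $\sum_{j=1}^ng_j=0$. Start from
the configuration $0$ and insert the values $y_n,y_{n-1},\ldots,y_1$ one at a time.
By (\ref{dcx}), the increment of $G$ caused by inserting $y_j$ can only grow if we
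first raise the coordinates $j+1,\ldots,n$ to $1$. By convexity it is then at most
$g_jy_j$. Thus $G(y)\leq\sum_jg_jy_j$, with equality for every translate of $H$.
Since
\[
\sum_i\sum_jg_jy_{i+j}=\sum_jg_j\sum_i(y_{i+j}-y_i)=\sum_jjg_j
\]
does not depend on $y$, (\ref{rearr}) follows.

{\em Conclusion.} For each integer $m\geq0$, the function $G(y):=-y_0(1-y_m)$
belongs to $\Ci$. Start $Y$ in $H$, and apply (\ref{rearr}) to the function
$\Pi^nG$ and the configuration $Y(n'\rho)$. By the Markov property,
\[
\E\int U_t(x)\big(1-U_t(x+mh)\big)\,\di x
\]
is nondecreasing along $t\in\{0,\rho,2\rho,\ldots\}$. By Hoeffding's inequality,
$\E|U_t(x)-H(x)|$ has Gaussian tails in $x$, uniformly in $k$. So we may let
$k\to\infty$, and we find that $J_t(z)\leq J_{t'}(z)$ for dyadic $t\leq t'$ and
$z\geq0$. Since $b(t)\leq C\E\|u_t-H\|_1$ is locally bounded, (\ref{inv}) shows that
$J$ is continuous. The inequality therefore holds in general.

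It follows that $\E I(u_t)=\int_0^\infty J_t(z)\,\di z$ is nondecreasing. By
(\ref{inv}), $b\leq1$ almost everywhere. By Fatou's lemma $b$ is lower
semicontinuous, so $b\leq1$ everywhere.\qed

\proofof{Lemma~\ref{L:coup}}
Since $u$ and $v$ are ordered, $\De$ satisfies (\ref{mild}) with $\sig(u)$ replaced
by $g:=\pm(\sig(v)-\sig(u))$, and $|g|\leq C\De\leq C$.

(a) As in \cite{Mue93}, we use that $D_t:=\int\De_t\,\di x$ is a nonnegative
continuous martingale. Its quadratic variation grows at rate
$\|g_t\|_2^2\leq CD_t$. For $K>D_0$, let $\tau:=\inf\{t:D_t\geq K\}$, so that
$\P[\tau<\infty]\leq D_0/K$. The function $q(s):=\E[\|g_s\|_2^2;\,s<\tau]$ is bounded
by $CK$, and its integral is at most $K^2$. On $\{\tau>t\}$ we may replace $g_s$ by
$g_s1_{\{s<\tau\}}$ in the equation for $\De_t$. Hence
\[
\E\big[\|\De_t\|_2^2;\,\tau>t\big]\leq2\|P_t\De_0\|_2^2
+2\int_0^tp_{2(t-s)}(0)q(s)\,\di s\longrightarrow0\qquad(t\to\infty).
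\]
By (\ref{reg}) with $r=1$, also $\E\big[[\De_t]_*^4;\,\tau>t\big]\leq C(1+K)$ for
$t\geq1$. Letting $K\to\infty$, we see that $\|\De_t\|_2\to0$ in probability and that
$([\De_t]_*)_{t\geq1}$ is tight. Thus $\|\De_t\|_\infty\to0$ in probability. Being
integrable and uniformly continuous, $\De_t$ vanishes at $\pm\infty$.

(b) It\^o's isometry at the point $(2S,0)$ gives
\[
\int_0^{2S}\!\!\int p_{2S-s}(y)^2\,\E g_s(y)^2\,\di y\,\di s
\leq\E\De_{2S}(0)^2\leq\E\De_{2S}(0)=\E P_{2S}\De_0(0)\longrightarrow0.
\]
Fix $A>0$. For $s\leq S$ and $|y|\leq2A\sqrt S$, the kernel $p_{2S-s}(y)^2$ is at
least $1/S$ times a positive constant that depends only on $A$. So
\be\label{gsmall}
\frac1S\int_0^S\!\!\int_{|y|\leq2A\sqrt S}\E g_s(y)^2\,\di y\,\di s\longrightarrow0.
\ee
Fix also $r\geq1$, and for $t\geq r$ write $\De_t=P_r\De_{t-r}+Z_t$. We apply It\^o's
isometry to $Z_t$ and split the integral at $|y|=2A\sqrt S$. This shows that
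$S^{-1}\int_r^S\E\int_{|x|\leq A\sqrt S}Z_t(x)^2\,\di x\,\di t$ is at most
$\sqrt{r/\pi}$ times the expression in (\ref{gsmall}), plus
\[
CA\sqrt S\int_0^r\!\!\int_{|x|>A\sqrt S}p_s(x)^2\,\di x\,\di s.
\]
Both terms tend to zero. Now $\E|c(u_t)|\leq2\E\|u_t-H\|_1\leq C\sqrt t$, and $A$ is
arbitrary. So for $t$ uniform in $[1,S]$, we have $\theta_{c(u_t)}Z_t\to0$ in
$L^2[-K,K]$, in probability. The function $P_r\De_{t-r}$ is $r^{-1/2}$-Lipschitz.
Since $r$ is arbitrary, the claim follows.\qed

\proofof{Proposition~\ref{P:up}}
Write $d(y):=y\wedge(1-y)$ and $\phi_\ell(x):=e^{-|x|/\ell}/(2\ell)$. For
$r\in(0,\frac14]$, let $\ell:=C_1r^{2-2\ga}$, where $C_1\geq1$ is chosen below, and put
$v_t:=\phi_\ell*u_t$. We first prove that
\be\label{level}
\frac1t\int_0^t\E\big|\{x:d(v_s(x))\geq r\}\big|\,\di s\leq C\ell\log(1/r)
\qquad(t\geq1).
\ee

Since $|\phi_\ell'|=\phi_\ell/\ell$, we have $|v_t'|\leq d(v_t)/\ell$. Also
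$v_t''=(v_t-u_t)/\ell^2$. Convolving (\ref{mild}) with $\phi_\ell$ shows that
\[
\di v_t(x)=\tfrac12v_t''(x)\,\di t+\int\phi_\ell(x-y)\sig(u_t(y))\,W(\di t,\di y).
\]
Choose a continuous $\omega$ with $1_{\{d\geq r\}}\leq\omega\leq1_{\{d\geq r/2\}}$. Let
$\psi\geq0$ solve $\psi''=-\omega/d^2$ with $\psi(0)=\psi(1)=0$. We apply It\^o's formula
to $\psi(v_t(x))$, take expectations, and integrate by parts in $x$. This is
justified because $\psi'$ and $\psi''$ are bounded, while $\E\|u_s-H\|_1$ and $b(s)$
are locally integrable. The result is
\be\label{ito}
\E\int\psi(v_t)\,\di x-\int\psi(v_0)\,\di x=\frac12\int_0^t\E\int
\frac{\omega(v_s)}{d(v_s)^2}\Big((v_s')^2-\phi_\ell^2*\sig(u_s)^2\Big)\di x\,\di s.
\ee
The left-hand side is nonnegative. Indeed, $v_t$ runs from $0$ to $1$ and
$v_0'=d(v_0)/\ell$, so
\[
\int\psi(v_t)\,\di x\geq\ell\int\frac{\psi(v_t)}{d(v_t)}|v_t'|\,\di x
\geq\ell\int_0^1\frac{\psi(y)}{d(y)}\,\di y=\int\psi(v_0)\,\di x.
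\]

Let $R:=\ell\log(4/r)$. Call $x$ {\em near} at time $s$ if $u_s$ takes the value
$\frac12$ in $[x-R,x+R]$. Suppose that $x$ is not near and that $d(v_s(x))\geq r/2$.
Replacing $u$ by $1-u$ if necessary, we may assume that $u_s<\frac12$ on
$[x-R,x+R]$. Then $\sig(u_s)\geq\kappa(u_s/2)^\ga$ on this interval. The mass of
$\phi_\ell$ outside $[-R,R]$ is $r/4\leq v_s(x)/2$. We use H\"older's inequality and
the bound $\int\phi_\ell^{(2\ga-2)/(2\ga-1)}\leq C\ell^{1/(2\ga-1)}$, and obtain
\[
\Big(\frac{v_s(x)}2\Big)^{2\ga}
\leq\Big(\int_{-R}^R\phi_\ell(y)u_s(x-y)\,\di y\Big)^{2\ga}
\leq C\ell\int_{-R}^R\phi_\ell(y)^2u_s(x-y)^{2\ga}\,\di y.
\]
Therefore, if $C_1$ is large enough,
\[
\phi_\ell^2*\sig(u_s)^2(x)\geq\frac{r^{2\ga-2}d(v_s(x))^2}{C\ell}
\geq\frac{2d(v_s(x))^2}{\ell^2}.
\]
So the integrand in (\ref{ito}) is at most $\ell^{-2}\omega(v_s)$ at near points, and
at most $-\ell^{-2}\omega(v_s)$ at all other points. The near points have total
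length at most $(2R+1)N_s$. Consequently,
\[
\int_0^t\E\int\omega(v_s)\,\di x\,\di s\leq2(2R+1)\int_0^t\E N_s\,\di s\leq CRt,
\]
where the last step uses Lemmas~\ref{L:inv} and \ref{L:reg}. This proves
(\ref{level}).

We now sum over scales. Put $r_k:=2^{-k}$, $\ell_k:=C_1r_k^{2-2\ga}$,
$v^k_s:=\phi_{\ell_k}*u_s$ and $\Theta_k(f):=\int(d(f)\wedge r_k)\,\di x$. By Jensen's
inequality, convolution with a probability measure does not decrease $\Theta_k$.
Taking Fourier transforms, one checks that
\[
\phi_{\ell_{k+1}}=\phi_{\ell_k}*\big(\vartheta\delta_0+(1-\vartheta)\phi_{\ell_{k+1}}\big),
\qquad\vartheta:=(\ell_k/\ell_{k+1})^2<1.
\]
It follows that $\Theta(u_s)\leq\Theta_1(u_s)\leq\Theta_1(v^1_s)$ and
\[
\Theta_k(v^k_s)\leq\Theta_k(v^{k+1}_s)\leq\Theta_{k+1}(v^{k+1}_s)
+r_{k+1}\big|\{d(v^{k+1}_s)\geq r_{k+1}\}\big|.
\]
Summing over $k<n$ and using (\ref{level}), we arrive at
\[
\frac1t\int_0^ta(s)\,\di s\leq C\sum_{k=2}^nkr_k\ell_k+\sup_{s\leq t}\E\Theta_n(v^n_s).
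\]
Finally, $\E v^n_s$ is the distribution function with density $\phi_{\ell_n}*p_s$. A
Chernoff bound gives $d(\E v^n_s(x))\leq2\exp(-|x|/(2\ell_n+2\sqrt s))$. By Jensen's
inequality, $\E\Theta_n(v^n_s)\leq\Theta_n(\E v^n_s)\leq Cnr_n(\ell_n+\sqrt s)$. Since
$r_k\ell_k=C_12^{k(2\ga-3)}$, this proves (\ref{up}).\qed

\proofof{Lemma~\ref{L:free}}
By scaling, $\zeta$ satisfies (\ref{mild}) with a new white noise, with initial
state $1_{[1,2]}$, and with noise amplitude
\[
L^{1/2}\eps^{-1}\sig(\eps\zeta)\leq\kappa\delta^{\ga-1}\zeta^\ga.
\]
Let $m:=6\ga$ and
$\tau:=1\wedge\inf\{s:\int_0^s\|\zeta_r\|_m^m\,\di r\geq2^m\}$. Let $g$ be the amplitude
multiplied by $1_{\{s\leq\tau\}}$, and let $Z$ be its stochastic convolution. Then
$\zeta_s=P_s1_{[1,2]}+Z_s$ for $s\leq\tau$.

Write $|||\cdot|||_q$ for the norm of $L^q([0,1]\times\R)$. By the definition of
$\tau$, we have $|||g^2|||_3\leq C\delta^{2\ga-2}$. The kernel $k(s,x):=p_s(x)^2$
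satisfies $|||k|||_q<\infty$ for $1\leq q<\frac32$. We take
$1/q:=\frac23+\frac1{3\ga}$. The Burkholder--Davis--Gundy inequality and Young's
inequality for space-time convolutions give
\[
\E|||Z|||_m^m\leq C\,\E|||k*g^2|||_{m/2}^{m/2}
\leq C\,\E\big(|||k|||_q\,|||g^2|||_3\big)^{m/2}\leq C\delta^{(\ga-1)m}.
\]
Since $\|P_s1_{[1,2]}\|_m\leq1$, the event $\tau<1$ forces $|||Z|||_m\geq1$. So it has
probability at most $C\delta^{(\ga-1)m}$. Moreover, there is an $s\in[\frac12,1]$ with
$\E\|Z_s\|_m^m\leq2C\delta^{(\ga-1)m}$. For small $\delta$, Markov's inequality
completes the proof.\qed

\end{document}
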